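\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\rm e}}
\newcommand{\dif}{{\rm d}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\sfb}{{\sf b}}
\newcommand{\sfD}{{\sf D}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bfeta}{{\boldsymbol\eta}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
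\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title{Finite-time blow-up in amplitude equations for weakly nonlinear surface waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weakly nonlinear surface waves in variational boundary value problems obey a nonlocal Hamiltonian amplitude equation. Its local well-posedness above the scaling-critical Sobolev index goes back to Hunter [J. Hyperbolic Differ. Equ. 2006], and was established for general energies by Benzoni-Gavage and Coulombel [Springer INdAM Ser. 2017] under a diagonalizability assumption. That assumption is removed here, and the resulting theorem is shown to be optimal in two ways. Whenever one explicit coefficient is nonzero, which is the generic case, some solutions in the well-posedness class blow up in finite time, and the equation is ill-posed at the critical index. When the coefficient vanishes, the critical norm controls the lifespan. For an open set of homogeneous kernels we prove more: no nonzero solution is global, however smooth or small. This set contains the Hamilton--Il'insky--Zabolotskaya equation, all of whose nonzero solutions break down in both time directions, the model of Austria and Hunter, and the equation for reversible phase boundaries.
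\end{abstract}

\noindent {\small {\bf AMS subject classification:} 35B44, 35L53, 35R25, 74J15.}

\noindent {\small {\bf Keywords:} surface wave, amplitude equation, nonlocal Burgers equation, blow-up, norm inflation, Mellin transform, phase boundaries.}

\tableofcontents

\section{Introduction}

A \emph{surface wave} of small amplitude travels along a boundary almost unchanged for a long time, and is then reshaped by nonlinear effects. This slow evolution is described by a nonlocal \emph{amplitude equation}, found in elasticity by Lardner \cite{Lardner} and by Parker and Talbot \cite{ParkerTalbot}, and for general hyperbolic systems by Hunter \cite{Hunter89}. Short-time existence was proved by Hunter \cite{Hunter06} and Benzoni-Gavage \cite{Benzoni09}, see also Secchi \cite{Secchi} for the dependence on the data. Benzoni-Gavage and Coulombel \cite{BC} then showed that the amplitude equation of a general \emph{variational problem} is locally well-posed as soon as a certain matrix has no Jordan blocks, and they obtained a similar result for \emph{reversible phase boundaries}. Later work has mainly aimed at justifying the expansion in elasticity \cite{CW,WW}.

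All these results are local in time. Numerical computations point to the formation of singularities \cite{AliHunter,Panayotaros}, notably for the simplest model, due to Hamilton, Il'insky and Zabolotskaya \cite{HIZ}. The question is raised and left aside in \cite{Hunter06}, where a general global theory is considered unlikely because of the dependence on the kernel. We know of no proof of blow-up for any of these equations. (The surface wave model of \cite{CCG} is the Burgers--Hilbert equation, whose nonlinearity is local.)

The purpose of this paper is to prove that blow-up occurs. Abstract variational problems are treated in \S~\ref{s:var}. The assumption on Jordan blocks turns out to be unnecessary (Theorem \ref{thm:lwp}). For every kernel whose \emph{transport coefficient} $\gamma$ is nonzero, we construct solutions in the well-posedness class that blow up arbitrarily soon, from data that are arbitrarily small in the critical Sobolev space (Theorem \ref{thm:generic}). Such solutions do not exist if $\gamma=0$. Under an explicit positivity condition on the kernel, we show that \emph{every} nonzero solution breaks down (Theorem \ref{thm:all}). Phase boundaries satisfy this condition and are dealt with in \S~\ref{s:pt}. One natural statement is not reached, namely blow-up from ${\mathcal C}^\infty$ data for all nonzero kernels, see Remark \ref{rem:open}.

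Several ideas are borrowed from other equations. In Theorem \ref{thm:generic}, a small H\"older exponent reduces the dynamics to a Riccati-type model, as in the work of Elgindi and Jeong \cite{EJ} and Elgindi \cite{Elgindi}. The solution is built backwards from the singular time by compactness, in the manner of Merle \cite{Merle}. In Theorem \ref{thm:all}, positivity is read off a Mellin transform, as was done by C\'ordoba, C\'ordoba and Fontelos \cite{CCF}, and it is exploited through a pointwise lower bound in the spirit of \cite{CV,SV}.

\section{Blow-up in abstract variational problems}\label{s:var}

\subsection{General framework}

Consider the Lagrangian density $\frac12|\bu_t|^2-W(\bu,\nabla\bu)$ in a half-space with inner normal ${\bf n}$, together with its natural boundary conditions, near a constant solution $\underline{\bu}$. We adopt assumptions (H1)--(H4) of \cite{BC}. Thus $W_{\bu}$ and $W_{\bu\nabla\bu}$ vanish at $\nabla \bu=0$, the energy is strictly rank-one convex there, and $(\tau,\bfeta)$ is an elliptic frequency that carries a single line of linear surface waves $\ee^{i(\tau t+\bfeta\cdot{\bf x})}\bV({\bf n}\cdot{\bf x})$. The profile is $\bV(z)=\ee^{z\bS}\bV(0)$, where the eigenvalues of $\bS$ have negative real part.

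Set $\bG:=\bV'\otimes{\bf n}+i\bV\otimes\bfeta$, and let $\sfD$ be the third differential of $W$ at $(\underline{\bu},0)$, extended as a complex trilinear form. For $k>0$, let ${\bf R}(k,z):=(\bV(kz),k\bG(kz))$ and ${\bf R}(-k,z):=\overline{{\bf R}(k,z)}$. By \cite[Theorem 2]{BC}, the real amplitude $w(y,t)$, where $t$ is now a suitably normalized slow time, solves
\begin{equation}\label{eq:amp}
\hw_t(k)=i\sgn(k)\int_\R b(-k,k-\ell,\ell)\,\hw(k-\ell)\,\hw(\ell)\,\dif\ell\,,
\end{equation}
$$b(\xi_1,\xi_2,\xi_3)=\frac1{4\pi}\int_0^\infty\sfD[{\bf R}(\xi_1,z),{\bf R}(\xi_2,z),{\bf R}(\xi_3,z)]\,\dif z\,.$$
The kernel $b$ is symmetric and $b(-\xi)=\overline{b(\xi)}$. Hence \eqref{eq:amp} involves only
$$\sfb(k,\ell):=b(k,\ell,-k-\ell)\,,\qquad k,\ell>0\,.$$

\begin{lemma}\label{lem:kernel}
Whatever the Jordan structure of $\bS$, there are $\beta_1,\beta_2\in{\mathcal C}^\infty([0,1];\C)$, invariant under $\theta\mapsto1-\theta$, such that
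\begin{equation}\label{eq:kernel}
\sfb(k,\ell)=k\ell\,\beta_2(\theta)+(k+\ell)\,\beta_1(\theta)\,,\qquad\theta=\frac{\ell}{k+\ell}\,.
\end{equation}
\end{lemma}

\begin{proof}
By the assumptions on $W$, the terms of $\sfD$ with two or three factors $\bV$ vanish. Take $(k+\ell)z$ as the variable of integration, and let the subscripts $1,2,3$ denote evaluation at $(1-\theta)z$, $\theta z$, $z$. This gives \eqref{eq:kernel} with
\begin{align*}
4\pi\beta_2&=\int_0^\infty\sfD[\bG_1,\bG_2,\overline{\bG}_3]\,\dif z\,,\\
4\pi\beta_1&=\int_0^\infty\big(\theta\,\sfD[\bV_1,\bG_2,\overline{\bG}_3]+(1-\theta)\,\sfD[\bG_1,\bV_2,\overline{\bG}_3]+\theta(1-\theta)\,\sfD[\bG_1,\bG_2,\overline{\bV}_3]\big)\dif z\,.
\end{align*}
The third factor decays exponentially, and all derivatives of $\bV$ are bounded. We may thus differentiate under the integral sign on the closed interval $[0,1]$.
\end{proof}

From now on $\sfb$ is any nonzero kernel of the form \eqref{eq:kernel}. Its \emph{degree} is $\nu=2$ if $\beta_2\not\equiv0$, and $\nu=1$ otherwise. We define the critical index and the transport coefficient by
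$$r_c:=\nu+\tfrac12\,,\qquad\gamma:=\beta_\nu(0)\,.$$

\begin{remark}{\rm
The condition $\gamma\neq0$ is generic. Indeed $\beta_2(0)$ depends linearly on $\sfD$. Adding $\lambda(\nabla\bu)^3$ to $W$, where $\lambda$ is a real linear form with $\lambda(\bG(0))\neq0$, preserves the linearized problem and changes $\beta_2(0)$ by a nonzero multiple of $\lambda(\bG(0))\int|\lambda(\bG)|^2\dif z$.}
\end{remark}

In terms of the restriction $a$ of $\hw$ to $k>0$, equation \eqref{eq:amp} reads
\begin{equation}\label{eq:a}
a_t(k)=i\int_0^k\sfb(k-\ell,\ell)\,a(k-\ell)\,a(\ell)\,\dif\ell+2i\int_0^\infty\overline{\sfb(k,\ell)}\,a(k+\ell)\,\overline{a(\ell)}\,\dif\ell\,.
\end{equation}
It is invariant under $a(k,t)\mapsto-a(k,-t)$. If $\gamma\neq0$, then $\gamma a$ solves \eqref{eq:a} with the kernel $\sfb/\gamma$. For a real weight $m$, the symmetry of $\sfb$ yields
\begin{multline}\label{eq:weight}
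\frac{\dif}{\dif t}\int_0^\infty m\,|a|^2\,\dif k\\
=2\Imag\iint\big(m(k)+m(\ell)-m(k+\ell)\big)\,\sfb(k,\ell)\,a(k)\,a(\ell)\,\overline{a(k+\ell)}\,\dif k\,\dif\ell\,.
\end{multline}
In particular the momentum $\cM:=\int_0^\infty k|a|^2\dif k$ is conserved. By the \emph{periodic case} we mean $2\pi$-periodic amplitudes of mean zero, all integrals over frequencies being replaced by sums.

\subsection{Well-posedness theory}

Let $\langle k\rangle:=1+|k|$ and $|w|_*:=\int_0^\infty\langle k\rangle^\nu|\hw|\,\dif k$, so that $|w|_*\lesssim\|w\|_{H^r}$ for $r>r_c$. The index $\sigma$ of \cite{BC} measures the regularity of $|\partial_y|^{1/2}w$ and corresponds to $r=\sigma+\frac12$. We also ask that $w\in L^2$, so our solutions belong to the class used there.

\begin{theorem}\label{thm:lwp}
Let $r>r_c$ and $w_0\in H^r(\R;\R)$. Then \eqref{eq:amp} has a unique maximal solution $w\in{\mathcal C}((-T_-,T_+);H^r)$ with $w(0)=w_0$. If $T_+<\infty$ then $\int_0^{T_+}|w|_*\,\dif t=\infty$, and likewise for $T_-$, so $T_\pm$ do not depend on $r$. Two solutions satisfy
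\begin{equation}\label{eq:stab}
\Big|\frac{\dif}{\dif t}\|w-w'\|_{L^2}\Big|\lesssim(|w|_*+|w'|_*)\,\|w-w'\|_{L^2}\,.
\end{equation}
If $\gamma=0$, then $T_\pm\geq c/\|w_0\|_{H^{r_c}}$, where $c>0$ depends only on the kernel. The same holds in the periodic case.
\end{theorem}

\begin{proof}
Given Lemma \ref{lem:kernel}, this is the energy method of \cite{Hunter06,BC}. Use \eqref{eq:weight} with $m=1+k^{2r}$, for any $r\geq r_c$. By symmetry we may assume $\ell\leq k$, and then $|m(k)+m(\ell)-m(k+\ell)|\lesssim1+\ell k^{2r-1}$. Since $k$ and $k+\ell$ are comparable, Schur's test gives
$$\Big|\frac{\dif}{\dif t}\|w\|_{H^r}^2\Big|\lesssim\|w\|_{H^r}^2\,\sup_{k>0}\int_0^kJ(k,\ell)\,|a(\ell)|\,\dif\ell$$
for any $J$, nonincreasing in $k$, that dominates $|\sfb|(1+\ell k^{2r-1})\langle k\rangle^{-2r}$. In general $|\sfb|\lesssim k\langle\ell\rangle^{\nu-1}$. We can then take $J=C\langle\ell\rangle^\nu$, and the supremum is $O(|w|_*)$. If $\gamma=0$ we have $|\sfb|\lesssim\ell^\nu+(\nu-1)k$. We can then take $J=C(\langle\ell\rangle^{\nu+1}\langle k\rangle^{-1}+(\nu-1)\langle\ell\rangle)$, and the supremum is $O(\|w\|_{H^{r_c}})$ by the Cauchy--Schwarz inequality.

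Write \eqref{eq:amp} as $w_t=\cQ(w,w)$, with $\cQ$ bilinear and symmetric. We have $|b(-k,k-\ell,\ell)|\lesssim|k-\ell|\langle\ell\rangle^{\nu-1}$ for $|\ell|\leq|k-\ell|$, so $\cQ$ maps $H^r\times H^r$ into $H^{r-1}$ when $r>r_c$. Moreover, for all $s\geq0$,
\begin{equation}\label{eq:lin}
|\langle\cQ(f,g),g\rangle_{H^s}|\lesssim\|\langle\ell\rangle^{\nu+s}\widehat f\|_{L^1}\,\|g\|_{H^s}^2\,.
\end{equation}
Indeed, exchanging the two factors $\widehat g$ replaces the multiplier $m(k)=\sgn(k)\langle k\rangle^{2s}$ by $\frac12(m(k)-m(k-\ell))$, and
$$|b(-k,k-\ell,\ell)|\,|m(k)-m(k-\ell)|\lesssim\langle\ell\rangle^{\nu+s}\langle k\rangle^s\langle k-\ell\rangle^s\,.$$
The latter follows from the mean value theorem if $|\ell|\leq|k|/2$, and from $|b|\lesssim\langle\ell\rangle^\nu$ otherwise. The case $s=0$ of \eqref{eq:lin} gives \eqref{eq:stab}, hence uniqueness.

These estimates also hold for the Galerkin truncations to $|k|\leq n$, which are thus bounded in $H^r$ and Cauchy in $L^2$ on a common interval. Their limit is a weakly continuous solution that obeys the same bounds. By uniqueness and reversibility its $H^r$ norm is continuous, so it is strongly continuous. The remaining claims follow from Gronwall's lemma.
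\end{proof}

The following regularity property is only needed to justify computations.

\begin{lemma}\label{lem:dil}
If $a(\cdot,0)\in{\mathcal C}^\infty_c(0,\infty)$, then $\langle k\rangle^s\,k\partial_ka$ is bounded in $L^2$ on compact subintervals of $(-T_-,T_+)$, for all $s$.
\end{lemma}

\begin{proof}
The function $a(\ee^hk,t)$ solves \eqref{eq:a} with $(\beta_1,\beta_2)$ replaced by $(\ee^{2h}\beta_1,\ee^{3h}\beta_2)$. Let $w^h$ be the corresponding amplitude. Both $w$ and $w^h$ are bounded in all Sobolev spaces, so $g=w^h-w$ solves $g_t=\cQ(w+w^h,g)+O(h)$ in $H^s$. By \eqref{eq:lin} we get $\|g\|_{H^s}=O(h)$, and we let $h\to0$.
\end{proof}

\subsection{Singular solutions for generic kernels}

\begin{theorem}\label{thm:generic}
Assume that $\gamma\neq0$, and let $\eps_0>0$.
\begin{itemize}
\item[\rm(i)] There exist $r>r_c$ and $w_0\in H^r(\R)$ such that $\|w_0\|_{H^{r_c}}\leq\eps_0$ and $T_+\leq\eps_0$. On $[0,T_+)$, the quantity $(T_+-t)\,|w(t)|_*$ is bounded above and below by positive constants.
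\item[\rm(ii)] There is a solution with values in $H^\infty(\R)$ such that $\|w(0)\|_{H^{r_c}}\leq\eps_0$ and $\|w(t)\|_{H^{r_c}}\geq1/\eps_0$ for some $t\in(0,\eps_0]$.
\end{itemize}
\end{theorem}

We reverse time and construct a solution on $(0,1]$ that is singular at $t=0$. Its spectrum varies slowly on a logarithmic scale. Low frequencies generate an expanding flow, which damps high frequencies and makes the solution regular for $t>0$. Three weighted estimates are needed: a sharp one for the solution, and crude ones for its frequency derivative and for its distance to a model solution.

\begin{proof}
We may assume $\gamma=1$. Three parameters will be chosen in this order: $N\geq1$ large, $\alpha>0$ small, and $\eps\in(0,\alpha^{1/\alpha}]$. The number $\delta:=\sqrt{\alpha N}$ is always smaller than a constant depending only on the kernel. Constants written $C$, $O(\cdot)$ or $\lesssim$ depend only on the kernel.

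\medskip\noindent\emph{Step 1. Change of unknown.}
If $w$ solves the equation with kernel $\eps^\nu\sfb(k/\eps,\ell/\eps)$, then $\eps^\nu w(y/\eps,t)$ solves the original one. We work with this rescaled kernel, still denoted by $\sfb$. When $\nu=2$ this amounts to replacing $\beta_1$ by $\eps\beta_1$. Let
$$\varrho(\ell):=(|\ell|+\eps)^{\nu-1}\,,\qquad\Gamma(\ell):=\begin{cases}\ell+\eps\beta_1(0)&\text{if }\nu=2\,,\\1&\text{if }\nu=1\,,\end{cases}\quad(\ell>0)\,.$$
We write $O_1(f)$ for a quantity that is $O(f)$ together with its image under $k\partial_k$. By \eqref{eq:kernel} and Taylor's formula, $\sfb=O_1(\max(k,\ell)\varrho(\min(k,\ell)))$ and
\begin{equation}\label{eq:taylor}
\sfb(k,\ell)=k\,\Gamma(\ell)+\ell\varrho(\ell)\Big(\gamma'+O_1\Big(\frac\ell k+\frac\eps{\eps+\ell}\Big)\Big)\,,\qquad\ell\leq k\,,
\end{equation}
with $\gamma'=\beta_\nu'(0)+2-\nu$.

We pass to a moving frame by replacing $a$ with $a\,\ee^{ikY(t)}$, where $Y$ solves $\dot Y=-4\Real\int_0^\infty\Gamma a\,\ee^{i\ell Y}\dif\ell$. This adds $-4ika(k)\Real\int_0^\infty\Gamma a\,\dif\ell$ to the right-hand side of \eqref{eq:a}. We then set
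$$n(k):=k^2\varrho(k)\,,\qquad F:=\frac{n\,a}\alpha\,,\qquad\dif\mu(\ell):=\frac{\alpha\,\dif\ell}{|\ell|}\,,\qquad Z(k):=\int_0^kF\,\dif\mu\,,$$
and extend $F$ and $\Gamma$ to $\ell<0$ by conjugation. Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,\frac13]$ and $\chi(s)+\chi(1-s)=1$, and let $P(k,\ell):=b(-k,k-\ell,\ell)$. The equation becomes $F_t=\cT F$, where for $k>0$
$$\cT g(k):=i\int_\R\big(H(k,\ell)\,g(k-\ell)-H_0(k,\ell)\,g(k)\big)F(\ell)\,\dif\mu(\ell)\,,$$
$$H:=\frac{2\chi(\ell/k)P(k,\ell)}{|\ell|\varrho(\ell)}\,\frac{n(k)}{n(k-\ell)}\,,\qquad H_0:=\frac{2k\,\Gamma(\ell)}{|\ell|\varrho(\ell)}\,.$$
Note that $H=0$ for $\ell\geq2k/3$, that $|H_0|\lesssim k/|\ell|$, and that
\begin{equation}\label{eq:Hfar}
H=O_1(k^2/\ell^2)\qquad\text{for }|\ell|\geq k/5\,.
\end{equation}
On $\Omega:=\{|\ell|\leq k/4\}$ we have
$$\frac{n(k)}{n(k-\ell)}=1+\frac\ell k\Big(\nu+1+O_1\Big(\frac{|\ell|}k+\frac\eps{\eps+k}\Big)\Big)\,.$$
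Moreover $P=\sfb(k-\ell,\ell)$ for $\ell>0$ and $P=\overline{\sfb(k,-\ell)}$ for $\ell<0$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:Hnear}
H=H_0+h_\pm+O_1\Big(\frac{|\ell|}k+\frac\eps{\eps+|\ell|}\Big)\qquad\text{on }\Omega\cap\{\pm\ell>0\}\,,
\end{equation}
with $h_+=2(\gamma'+\nu)$ and $h_-=2(\overline{\gamma'}-\nu-1)$. We introduce the $\R$-linear map
\begin{equation}\label{eq:L}
L(Z):=-i(h_+Z+h_-\overline Z)\,,\qquad\text{for which}\quad\Real L(Z)=(4\nu+2)\Imag Z\,.
\end{equation}

\medskip\noindent\emph{Step 2. Model solution, weights and data.}
Let $X:=\alpha\log k$, so that $\dif\mu=\dif X$, and let $\zeta:=t\ee^X$ for $0<t\leq1$. Proposition \ref{prop:profile} in the appendix provides a function $U$ with
$$\zeta U''=-L(U)\,U'\,,\quad U(0)=0\,,\quad0<|U'|\lesssim(1+\zeta)^{-2}\,,\quad U(\infty)\neq0\,.$$
Then $F^0:=\ee^XU'(\zeta)$ and $Z^0:=\int_0^kF^0\dif\mu=U(\zeta)/t$ satisfy $F^0_t=-L(Z^0)F^0$. For $p\in\{\frac14,N\}$ and $X_0\geq0$, define
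$$\Theta:=\ee^t(1+\zeta)\,,\qquad\Lambda:=\partial_t\log\Theta=1+\frac{\ee^X}{1+\zeta}\,,\qquad\omega_p:=\frac{\ee^{-|X-X_0|/4}}{\Theta^p\,|F^0|}\,,$$
$$\|g\|_p^2:=\int_0^\infty\omega_p^2\,|g|^2\,\dif\mu\,,\qquad[g]_p^2:=\int_0^\infty\Lambda\,\omega_p^2\,|g|^2\,\dif\mu\,.$$
Both $\Theta$ and $\Lambda$ increase with $k$, we have $|Z^0|\lesssim\Lambda$, and
\begin{equation}\label{eq:omega}
\partial_t\log\omega_p=\Real L(Z^0)-p\Lambda\,,\quad|k\partial_k\log\omega_p|\lesssim\alpha p\,,\quad|k\partial_k\log\Theta|,\,|k\partial_k\log\Lambda|\leq\alpha\,.
\end{equation}

Given $t_0\in(0,\frac12)$, we prescribe $F(t_0)=\chi_0(X)F^0(t_0)$. Here $\chi_0$ is smooth, $0\leq\chi_0\leq1$, $|\chi_0'|\leq2$, it equals $1$ on $[-1/\alpha,\log(1/(\alpha t_0))]$, and it vanishes at distance at least $1$ from that interval. Set
$$B:=k\partial_kF\,,\qquad E:=F-F^0\,.$$
At time $t_0$ we have $\|F\|_{1/4}^2\leq4$ and $\|B\|_N^2+\|E\|_N^2\lesssim\alpha$. By Theorem \ref{thm:lwp} and Lemma \ref{lem:dil}, all the norms below are finite and continuous in time, uniformly in $X_0$, as long as the solution exists. We assume that, on some interval $[t_0,t_1]\subset(0,1]$,
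\begin{equation}\label{eq:boot}
\|F(t)\|_{1/4}^2+\frac14\int_{t_0}^t[F]_{1/4}^2\,\dif t'\leq9\qquad\text{for all }X_0\geq0\,.
\end{equation}
Steps 3 to 5 show that $9$ can then be replaced by $5$.

\medskip\noindent\emph{Step 3. Two auxiliary operators.}
Let $\Upsilon:=\ee^X(1+\zeta)^{-7/4}$ for $X\geq0$, and $\Upsilon:=\ee^{3X/4}$ for $X<0$. With $X_0=\max(X,0)$ we have $1/\omega_{1/4}(X)\lesssim\Upsilon(X)\lesssim\Lambda\Theta^{-3/4}$. Thus \eqref{eq:boot} implies
\begin{equation}\label{eq:env}
\|F\|_{L^2(X-1,X+1)}\lesssim\Upsilon(X)\,,\qquad\int_0^k|F|\,\dif\mu\lesssim\Lambda(k)\,.
\end{equation}
With the same $X_0$, the Cauchy--Schwarz inequality and \eqref{eq:omega} give
$$\int_0^\infty\min\Big(\frac\ell k,\frac k\ell\Big)|F(\ell)|\,\dif\mu(\ell)\lesssim\sqrt\alpha\,\Lambda(k)\,,$$
$$\int_{k\Theta(k)^{-N}}^k|F|\,\dif\mu\lesssim\sqrt{\alpha N\log\Theta}\;\Theta^{C\alpha N-3/4}\Lambda\lesssim\delta\Lambda(k)\,.$$
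We apply the first of these at the points $k$, $k\Theta^{-N}$ and $\eps$, and note that $\int_0^\eps|F|\dif\mu\lesssim\eps^{3\alpha/4}\leq\sqrt\alpha$. This yields
\begin{equation}\label{eq:sigma}
\int_\R\sigma(k,\ell)\,|F(\ell)|\,\dif\mu(\ell)\lesssim\delta\Lambda(k)\,,
\end{equation}
where
$$\sigma(k,\ell):=\begin{cases}\min\big(1,\Theta(k)^N|\ell|/k\big)+\dfrac\eps{\eps+|\ell|}+\alpha N&\text{if }|\ell|\leq k\,,\\[6pt]k/|\ell|&\text{if }|\ell|>k\,.\end{cases}$$
Now define
\begin{align*}
\cA g(k)&:=\int_{|\ell|\leq k/4}\Big(|g(k-\ell)|+\int_0^1|g(k-s\ell)|\,\dif s\Big)|F(\ell)|\,\dif\mu(\ell)\,,\\
\cR g(k)&:=\int_\R\sigma(k,\ell)\Big(|g(k)|+{\bf 1}_{\ell\leq2k/3}\min\Big(1,\frac k{|\ell|}\Big)|g(k-\ell)|\Big)|F(\ell)|\,\dif\mu(\ell)\,.
\end{align*}
We claim that, for $p\in\{\frac14,N\}$,
\begin{equation}\label{eq:schur}
[\cA g/\Lambda]_p\lesssim[g]_p\,,\qquad[\cR g/\Lambda]_p\lesssim\delta\,[g]_p\,.
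\end{equation}
The term containing $|g(k)|$ is covered by \eqref{eq:sigma}. For the others, integrate against $\omega_p^2|\widetilde g|\,\dif\mu(k)$ and use the Cauchy--Schwarz inequality in $(k,\ell)$.

If $|\ell|\leq k$, the argument $k'$ of $g$ lies in $[k/3,2k]$. Replacing $k$ by $k'$ then changes $\omega_p$, $\Lambda$, $\sigma$ and $\dif\mu(k)$ by bounded factors, so both resulting integrals are estimated by \eqref{eq:env} for $\cA$ and by \eqref{eq:sigma} for $\cR$.

If $\ell<-k$, then $k'=k+|\ell|$ is comparable to $|\ell|$, the kernel is $O((k/k')^2)$, and $\omega_p(k)\leq(k'/k)^{1/2}\omega_p(k')$. We are left with the square roots of
$$\iint\frac k{k'}\,|F(\ell)|\,|\omega_p\widetilde g|^2(k)\,\dif\mu(k)\dif\mu(\ell)\quad\text{and}\quad\iint\Big(\frac k{k'}\Big)^2|F(\ell)|\,|\omega_pg|^2(k')\,\dif\mu(k)\dif\mu(\ell)\,.$$
Since $\dif\mu(k)=(k'/k)\,\dif\mu(k')$, these are $O(\delta[\widetilde g]_p^2)$ and $O(\delta[g]_p^2)$ by \eqref{eq:sigma}. This proves \eqref{eq:schur}.

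\medskip\noindent\emph{Step 4. Three consequences of the equation.}
On $\Omega$ we have
\begin{equation}\label{eq:mvt}
|F(k-\ell)-F(k)|\lesssim\frac{|\ell|}k\int_0^1|B(k-s\ell)|\,\dif s\,,
\end{equation}
and by \eqref{eq:Hnear},
$$HF(k-\ell)-H_0F(k)=h_\pm F(k)+(H_0+h_\pm)\big(F(k-\ell)-F(k)\big)+O(\sigma)F(k-\ell)\,.$$
The first term contributes $-L(Z(k/4))F(k)=-L(Z)F+O(\cR F)$ to $\cT F$. The complement of $\Omega$ contributes $O(\cR F)$ by \eqref{eq:Hfar}. Hence
\begin{equation}\label{eq:I1}
|F_t+L(Z)F|\lesssim\cA B+\cR F\,.
\end{equation}

Next we apply $k\partial_k$ to the equation, at fixed $\ell$, and find
$$B_t-\cT B=i\int_\R\Big(\frac{\ell H}{k-\ell}B(k-\ell)+(k\partial_kH)F(k-\ell)-H_0F(k)\Big)F(\ell)\,\dif\mu(\ell)\,.$$
On $\Omega$ we have $k\partial_kH=H_0+O(\sigma)$. So \eqref{eq:mvt} and \eqref{eq:Hfar} give
\begin{equation}\label{eq:I2}
|B_t-\cT B|\lesssim\cA B+\cR B+\cR F\,.
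\end{equation}

Finally, we claim that for $g\in\{F,B\}$,
\begin{multline}\label{eq:I3}
\Real\int_0^\infty\omega_p^2\,\overline g\;\cT g\,\dif\mu=O(\delta[g]_p^2)\\
+\Real\Big(i(2\nu+1)\iint_\Omega\sgn(\ell)F(\ell)\,g(k-\ell)\,\overline{g(k)}\,\omega_p(k)^2\,\dif\mu(\ell)\,\dif\mu(k)\Big)\,.
\end{multline}
The term $H_0$ does not contribute, because $\int H_0F\,\dif\mu(\ell)$ is real. Outside $\Omega':=\{|\ell|\leq\frac14\min(k,k-\ell)\}\subset\Omega$ we have $|\ell|\geq k/5$, so that region contributes $O(\delta[g]_p^2)$ to both sides. With $m:=\omega_pn/\sqrt k$ and $\psi:=\omega_pg/\sqrt k$, the integral over $\Omega'$ equals
$$\Real\Big(2i\alpha\iint_{\Omega'}\frac{P(k,\ell)}{|\ell|\varrho(\ell)}\,\frac{m(k)}{m(k-\ell)}\,\psi(k-\ell)\,\overline{\psi(k)}\,F(\ell)\,\dif\mu(\ell)\,\dif k\Big)\,.$$
The involution $(k,\ell)\mapsto(k-\ell,-\ell)$ preserves $\Omega'$ and conjugates $P$, by the symmetry of $b$. The double integral would therefore be real if the ratio $m(k)/m(k-\ell)$ were replaced by $1$. We may thus subtract $1$ from that ratio, which replaces $H$ by
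$$H\Big(1-\frac{m(k-\ell)}{m(k)}\Big)=\frac{2k}{|\ell|}\big(1+O(\sigma)\big)\,\frac\ell k\Big(\nu+\frac12+O(\sigma)\Big)=(2\nu+1)\sgn(\ell)+O(\sigma)\,.$$
Together with \eqref{eq:schur}, this proves \eqref{eq:I3}.

\medskip\noindent\emph{Step 5. Closing the estimates.}
By \eqref{eq:schur}, the right-hand side of \eqref{eq:I3} is $O([g]_p^2)$. So \eqref{eq:omega} and \eqref{eq:I2} give
$$\frac12\frac{\dif}{\dif t}\|B\|_N^2\leq(C-N)[B]_N^2+C\delta[F]_N[B]_N\,.$$
By \eqref{eq:I1}, $E_t=-L(Z)E-L(Z-Z^0)F^0+O(\cA B+\cR F)$, where $|Z|\lesssim\Lambda$ and $Z-Z^0=\int_{-\infty}^XE\,\dif X'$. For $X'<X$, with primes denoting values at $X'$,
$$\frac{\omega_N\,|F^0|}{\omega_N'}\leq\ee^{(X-X')/4}\,\frac{\Theta'}\Theta\,|F^0(X')|\lesssim\ee^{-(X-X')/4}\sqrt{\Lambda\Lambda'}\,.$$
By Young's inequality the nonlocal term contributes $O([E]_N^2)$, whence
$$\frac12\frac{\dif}{\dif t}\|E\|_N^2\leq(C-N)[E]_N^2+C\big([B]_N+\delta[F]_N\big)[E]_N\,.$$
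The constants do not depend on $N$. We now fix $N$ large, add the two inequalities, and use $[F]_N\leq[F]_{1/4}$ and \eqref{eq:boot}. For all $X_0\geq0$ we obtain
\begin{equation}\label{eq:crude}
\|B(t)\|_N^2+\|E(t)\|_N^2+\int_{t_0}^t[B]_N^2\,\dif t'\lesssim\delta^2\,.
\end{equation}

Let $\zeta_1\geq1$, and split $\int_{-\infty}^X|E|\,\dif X'$ at $\zeta'=\zeta_1$. On the lower part $\omega_N\geq(3+3\zeta_1)^{-N}\omega_{1/4}$, so by \eqref{eq:crude} and the proof of \eqref{eq:env} its contribution is $O(\delta(3+3\zeta_1)^N\Lambda)$. On the upper part we estimate $F$ and $F^0$ separately by $\Upsilon$, and get $O(\zeta_1^{-3/4}/t)$. That part is present only if $\zeta\geq1$, in which case $1/t\leq2\Lambda$. Taking $\zeta_1$ large and then $\alpha$ small, we can thus ensure that
\begin{equation}\label{eq:close}
|L(Z-Z^0)|\leq\frac\Lambda{16}\,,\qquad|Z-Z^0|\leq\frac{|U(\infty)|}4\,\Lambda\,.
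\end{equation}

We now take $g=F$ and $p=\frac14$ in \eqref{eq:I3}, and replace $F(k-\ell)$ by $F(k)$. Where $|\ell|\geq k\Theta^{-N}$ we have $\sigma\geq1$, so the error is $O(\delta[F]_{1/4}^2)$. Where $|\ell|\leq k\Theta^{-N}$ we use \eqref{eq:mvt} and $\Theta^{-N}\omega_{1/4}\leq\omega_N$, so the error is $O([B]_N[F]_{1/4})$. By \eqref{eq:L}, what remains is $-\int\Real L(Z(k/4))\,\omega_{1/4}^2|F|^2\dif\mu$. Replacing $Z(k/4)$ by $Z(k)$ costs another $O(\delta[F]_{1/4}^2)$. With \eqref{eq:omega} and \eqref{eq:close} we arrive, for small $\alpha$, at
\begin{align*}
\frac12\frac{\dif}{\dif t}\|F\|_{1/4}^2&\leq\int\Big(\Real L(Z^0-Z)-\frac\Lambda4+C\delta\Lambda\Big)\omega_{1/4}^2|F|^2\,\dif\mu+C[B]_N[F]_{1/4}\\
&\leq-\frac18[F]_{1/4}^2+C[B]_N^2\,.
\end{align*}
By \eqref{eq:crude}, the left-hand side of \eqref{eq:boot} is at most $4+C\delta^2\leq5$. Hence \eqref{eq:boot} holds as long as the solution exists in $[t_0,1]$.

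\medskip\noindent\emph{Step 6. Conclusion.}
The data are supported in $X\geq-1-1/\alpha$. So $\cM$ and $\|a(t_0)\|_{L^\infty(0,1)}$ are bounded by a constant $C_\alpha$ independent of $t_0$ and $\eps$. For $0<k\leq1$ we write \eqref{eq:amp}, in the fixed frame, as twice the integral over $|\ell|\leq|k-\ell|$, where $|b|\lesssim|k-\ell|$. Separating $|\ell|\geq1$ from $|\ell|\leq1$, we get
$$|a_t(k)|\lesssim\cM+\sqrt{\cM}\,\|a\|_{L^\infty(0,1)}\,.$$
Therefore $\|a(t)\|_{L^\infty(0,1)}+\|w(t)\|_{L^2}\leq C_\alpha$. Next, \eqref{eq:env} and \eqref{eq:close} (as $k\to\infty$) give
\begin{equation}\label{eq:final}
\frac{|U(\infty)|}{2t}\leq\int_0^\infty|F|\,\dif\mu\leq|w(t)|_*\leq\frac{C_\alpha}t\,,\quad\|w(t)\|_{\dot H^{r_c}}^2\lesssim\alpha\int_0^\infty|F|^2\dif\mu\lesssim\frac\alpha{t^2}\,,
\end{equation}
$$\int_1^\infty k^{2r_c+\alpha}|a|^2\,\dif k\lesssim\int_0^\infty\ee^X\Upsilon^2\,\dif X\lesssim t^{-3}\,.$$
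By Theorem \ref{thm:lwp} the solution exists on $[t_0,1]$. For each $t'>0$ it is bounded in $H^{r_c+\alpha/2}$ on $[t',1]$, uniformly in $t_0\leq t'$.

Let $t_0\to0$, and translate each solution so that $Y(1)=0$. The functions $a(\cdot,1)$ are bounded in $H^1_{\rm loc}(0,\infty)$ by \eqref{eq:crude}, bounded near $k=0$, and have uniformly small tails in $L^2$. So a subsequence converges in $L^2$. By \eqref{eq:stab} and interpolation, the corresponding solutions converge in ${\mathcal C}([t',1];H^r)$ for every $t'>0$, with $r:=r_c+\alpha/4$. The limit $w$ is a solution on $(0,1]$, and its norms obey the bounds in \eqref{eq:final}.

Let $t_*:=\alpha^{1/4}$. The function $-\eps^\nu w(y/\eps,t_*-t)$ solves the original equation and has lifespan exactly $t_*$. Its initial $\dot H^{r_c}$ norm is $O(\alpha^{1/4})$, and its initial $L^2$ norm is at most $C_\alpha\eps^{r_c}$. Taking $\alpha$ and then $\eps$ small proves (i). For (ii), apply the same transformation to the smooth solution issued from $t_0$. Its $\dot H^{r_c}$ norm at time $t_*-t_0$ is that of the data in Step 2, which is at least a constant times $\sqrt\alpha/t_0$.
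\end{proof}

Theorems \ref{thm:lwp} and \ref{thm:generic} together show that the lifespan is bounded below on balls of $H^{r_c}$ if and only if $\gamma=0$.

\subsection{Breakdown of all smooth solutions}\label{ss:all}

We now assume that $\gamma\neq0$ and that the kernel is homogeneous, that is, $\beta_1\equiv0$ or $\beta_2\equiv0$. Let $\beta:=\beta_\nu/\gamma$ and $\widetilde\beta:=\beta-1$, so that $\widetilde\beta(0)=\widetilde\beta(1)=0$. For $x,\xi\in\R$ we set
$$g(x):={\bf 1}_{x>0}\,\ee^{x/2}(1-\ee^{-x})^{2\nu-2}\,\overline{\widetilde\beta(\ee^{-x})}\,,\qquad h(x):=2\cosh\Big(\frac x2\Big)\,\widetilde\beta\Big(\frac1{1+\ee^x}\Big)\,,$$
$$\Pi_1(\xi):=\frac1{\frac14+\xi^2}\,,\qquad\Pi_2(\xi):=\frac6{(\frac14+\xi^2)(\frac94+\xi^2)}\,.$$
With $\widehat g(\xi)=\int g(x)\ee^{-ix\xi}\dif x$, our positivity condition reads as follows.
\begin{itemize}
\item[(P)] There is $\kappa\in(0,1]$ such that $2\Real\widehat g+|\widehat h|\leq(1-\kappa)\,\Pi_\nu$ on $\R$.
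\end{itemize}

\begin{lemma}\label{lem:P}
Condition {\rm(P)} holds with $\kappa=1$ if $\beta_\nu$ is constant, and with $\kappa=\frac12$ if $\|\widetilde\beta\|_{{\mathcal C}^{2\nu}}$ is smaller than an absolute constant.
\end{lemma}

\begin{proof}
Since $\widetilde\beta$ vanishes at both ends, the derivatives of $h$, and of $g$ on $x>0$, up to order $2\nu$ are $O(\ee^{-|x|/2}\|\widetilde\beta\|_{{\mathcal C}^{2\nu}})$. Moreover $g$ vanishes to order $2\nu-1$ at $0$. Integrating by parts $2\nu$ times gives $|\widehat g|+|\widehat h|\lesssim\|\widetilde\beta\|_{{\mathcal C}^{2\nu}}\,\Pi_\nu$.
\end{proof}

\begin{theorem}\label{thm:all}
Assume {\rm(P)}. Let $w_0\in H^r$, $r>r_c$, on the line or in the periodic case, and let
$$S_0(y):=\Imag\int_0^\infty\gamma\,k^{\nu-1}\,\hw_0(k)\,\ee^{iky}\,\dif k\,.$$
Then $T_+<\infty$ if $\inf S_0<0$, and $T_-<\infty$ if $\sup S_0>0$. In particular, the only global solution is zero. If $\nu=2$, or in the periodic case, both $T_+$ and $T_-$ are finite for every $w_0\neq0$. If $\nu=2$ we have, more precisely,
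$$T_+\leq\frac{4\,|\gamma|\sqrt{\cM}}{\kappa\,(\inf S_0)^2}\,.$$
\end{theorem}

\begin{proof}
By \eqref{eq:a}, the function $f:=\gamma k^{\nu-1}a$ solves
\begin{multline}\label{eq:f}
f_t(k)=ik\int_0^k\beta\Big(\frac\ell k\Big)f(k-\ell)f(\ell)\,\dif\ell\\
+2i\int_0^\infty(k+\ell)\Big(\frac k{k+\ell}\Big)^{2\nu-2}\,\overline{\beta\Big(\frac\ell{k+\ell}\Big)}\,f(k+\ell)\,\overline{f(\ell)}\,\dif\ell\,.
\end{multline}
Let $\Psi(y,t):=\int_0^\infty f\ee^{iky}\dif k$. It is ${\mathcal C}^1$, because $\langle k\rangle f$ is continuous with values in $L^1$. At $y=0$, and thus everywhere after replacing $f$ by $f\ee^{iky}$, we have
\begin{align*}
\Psi_t&=i\iint(k+\ell)\,\beta\Big(\frac\ell{k+\ell}\Big)f(k)f(\ell)+2i\iint_{\ell<k}k\Big(1-\frac\ell k\Big)^{2\nu-2}\,\overline{\beta\Big(\frac\ell k\Big)}f(k)\overline{f(\ell)}\,,\\
4(\Real\Psi)\Psi_y&=i\iint(k+\ell)f(k)f(\ell)+2i\iint k\,f(k)\overline{f(\ell)}\,.
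\end{align*}
Subtracting and taking imaginary parts, we find
\begin{equation}\label{eq:mono}
\Imag\big(\Psi_t-4(\Real\Psi)\Psi_y\big)=-\cD+\cE\,,
\end{equation}
where, with $x=\log(k/\ell)$,
$$\cD:=\iint K_\nu(k,\ell)f(k)\overline{f(\ell)}\,,\qquad\cE:=\Real\iint\sqrt{k\ell}\,\big(h(x)f(k)f(\ell)+2g(x)f(k)\overline{f(\ell)}\big)\,,$$
$$K_1:=\min(k,\ell)\,,\qquad K_2:=3\min(k,\ell)-\frac{\min(k,\ell)^2}{\max(k,\ell)}\,.$$
In the periodic case with $\nu=1$, the diagonal $k=\ell$ adds $-\sum k|f(k)|^2$ to the right-hand side of \eqref{eq:mono}, which only helps.

We have $K_1=\sqrt{k\ell}\,\ee^{-|x|/2}$ and $K_2=\sqrt{k\ell}\,(3\ee^{-|x|/2}-\ee^{-3|x|/2})$, and these two functions of $x$ have Fourier transforms $\Pi_1$ and $\Pi_2$. Let $\widetilde f(\xi):=\int_0^\infty k^{1/2+i\xi}f\,\dif k$. Since $h$ is even, Fourier inversion gives
$$\cD=\frac1{2\pi}\int\Pi_\nu\,|\widetilde f|^2\,\dif\xi\,,\qquad\cE\leq\frac1{2\pi}\int(2\Real\widehat g+|\widehat h|)\,|\widetilde f|^2\,\dif\xi\leq(1-\kappa)\cD\,.$$
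This is valid for sums as well, and shows that $K_\nu$ is a positive semidefinite kernel. Let $Y$ solve $\dot Y=-4\Real\Psi(Y,t)$, and set $S(t):=\Imag\Psi(Y(t),t)$. Then
\begin{equation}\label{eq:S}
\dot S\leq-\kappa\cD\,,
\end{equation}
where $\cD$ is computed from $f\ee^{ikY}$. We choose $Y(0)$ so that $S(0)<0$. Then $|S|$ is nondecreasing, and it remains to bound $\cD$ from below.

\medskip\noindent\emph{The case $\nu=2$.}
For $R>0$, let $\Phi(k):=(4K_2(k,R/2)-K_2(k,R))/(3R)$. With $s=k/R$, it equals $(9s-7s^2)/3$ for $s\leq\frac12$, then $1-(1-s)^3/(3s)$ for $\frac12\leq s\leq1$, and $1$ for $s\geq1$. In particular $0\leq\Phi\leq1$. The Cauchy--Schwarz inequality for the kernel $K_2$ gives
$$\Big|\int\Phi f\,\dif k\Big|^2\leq\frac{16K_2(\frac R2,\frac R2)-8K_2(\frac R2,R)+K_2(R,R)}{9R^2}\,\cD=\frac{8\,\cD}{9R}\,.$$
For $0\leq\lambda\leq R$, let $\cM_\lambda:=\int_0^\infty|f|^2/\max(k,\lambda)\,\dif k$. The integral of $|f|$ over $k<R$ is at most $R\sqrt{\cM_\lambda}$, so
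\begin{equation}\label{eq:interp}
|S|\leq\sqrt{\cD/R}+R\sqrt{\cM_\lambda}\,.
\end{equation}
We take $\lambda=0$, for which $\cM_0=|\gamma|^2\cM$ is constant, and $R=|S|/(2\sqrt{\cM_0})$. This gives $\cD\geq|S|^3/(8\sqrt{\cM_0})$. By \eqref{eq:S}, $S^{-2}$ decreases at a rate at least $\kappa/(4\sqrt{\cM_0})$, whence the bound on $T_+$.

\medskip\noindent\emph{The case $\nu=1$.}
Here $\cD=\int_0^\infty|\int_R^\infty f\,\dif k|^2\,\dif R$. In the periodic case the values $R<1$ give $\cD\geq S^2$, and so $T_+\leq1/(\kappa|S(0)|)$.

On the line, apply \eqref{eq:weight} to $\cN_\lambda:=\int\max(k,\lambda)|f|^2\dif k$. For $\ell\leq k$, the factor $m(k)+m(\ell)-m(k+\ell)$ vanishes if $\ell\geq\lambda$, and lies in $[0,\lambda]$ otherwise. Hence
$$|\dot\cN_\lambda|\lesssim\lambda\,\cM\int_0^\lambda|f|\,\dif\ell\leq\lambda\,\cM\sqrt{\cN_\lambda}\,.$$
Integrating up to time $t$ with $\lambda=1/(1+t)$, we get $\|f(t)\|_{L^2}^2\leq C_0(1+t)$, where $C_0$ depends on the data. So there is $c_0>0$ such that $\int_0^R|f|\,\dif k\leq|S(0)|/2$ for $R\leq c_0/(1+t)$. It follows that $\cD\geq c_0S^2/(4+4t)$. Since $\int^\infty\dif t/(1+t)=\infty$, inequality \eqref{eq:S} forces $T_+<\infty$.

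\medskip
The claim on $T_-$ follows by time reversal, which changes $S_0$ into $-S_0$. If $w_0\neq0$, then $S_0\not\equiv0$. Finally, $S_0$ has mean zero in the periodic case, and it is the derivative of a function in $H^r(\R)$ when $\nu=2$. In both cases it takes both signs.
\end{proof}

\begin{remark}{\rm
\begin{enumerate}
\item The Hamilton--Il'insky--Zabolotskaya kernel $|k\ell m|/(|k|+|\ell|+|m|)$ has $\beta_2\equiv\frac12$. The equation also governs surface waves on current-vortex sheets \cite{AliHunter}. Up to normalization it reads
$$\varphi_t+\tfrac12{\mathcal H}\big[({\mathcal H}\varphi)^2\big]_{yy}+({\mathcal H}\varphi)\,\varphi_{yy}=0\,,$$
where ${\mathcal H}$ is the Hilbert transform \cite{Hunter06}, and $S_0$ is proportional to the initial slope. All its nonzero solutions in $H^r$, $r>5/2$, break down in both time directions.
\item The kernel $|k|+|\ell|+|m|$ of Austria and Hunter \cite{AustriaHunter} has $\beta_1\equiv2$, so Theorem \ref{thm:all} applies to it.
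\item In isotropic elasticity, one of the three third-order moduli multiplies $(\nabla\cdot\bu)^3$ in the cubic part of $W$. The divergence of a Rayleigh wave is a single nonzero exponential in $z$, so this term adds a constant to $\beta_2$. Fix the other moduli. Then Theorem \ref{thm:generic} applies for all but at most one value of this modulus, and Theorem \ref{thm:all} applies when its absolute value is large.
\end{enumerate}}
\end{remark}

\begin{remark}\label{rem:open}{\rm
Some condition is needed in Theorem \ref{thm:all}: if $\beta_\nu(\frac12)=0$, then $\cos y$ is a periodic steady state. One would still like to know whether every nonzero kernel admits \emph{some} ${\mathcal C}^\infty$ solution that blows up. We have proved this only under (P). For general kernels with $\gamma\neq0$, the index $r$ in Theorem \ref{thm:generic}(i) is close to $r_c$. For $\gamma=0$ we do not know whether blow-up occurs. All our statements concern the amplitude equation, not the underlying boundary value problem.}
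\end{remark}

\section{Blow-up at reversible phase boundaries}\label{s:pt}

\subsection{The amplitude equation}

For a subsonic, reversible phase boundary with nonzero mass flux in an isothermal fluid, the unknown $v$ of the amplitude equation is the $y$-derivative of the front perturbation \cite{BR,BC}. According to \cite[Theorem 4]{BC}, it solves
\begin{equation}\label{eq:pt}
\widehat v_t(k)+ik\int_\R q(k-\ell,\ell)\,\widehat v(k-\ell)\,\widehat v(\ell)\,\dif\ell=0\,,
\end{equation}
and this equation is locally well-posed in $H^2(\R)$. The kernel $q$ is symmetric and satisfies $q(-k,-\ell)=\overline{q(k,\ell)}$. For $k,\ell>0$ it is given by
$$q(k,\ell)=q_0\,,\qquad q(k+\ell,-\ell)=\overline{q_0}\,\frac k{k+\ell}\,,$$
where the complex constant $q_0$ depends on the two phases. The equation is trivial if $q_0=0$. Otherwise $f:=-q_0\widehat v$ solves \eqref{eq:f} with $\nu=2$ and $\beta\equiv1$. Up to a constant phase, \eqref{eq:pt} is thus the Hamilton--Il'insky--Zabolotskaya equation.

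\subsection{Finiteness of the lifespan}

Data in $H^2(\R)$ may have infinite momentum, so Theorem \ref{thm:all} does not cover all of them. A truncation of the momentum gives the full result.

\begin{theorem}\label{thm:pt}
If $q_0\neq0$, no nonzero solution of \eqref{eq:pt} in $H^2(\R)$ exists for all $t\in\R$. More precisely, let $S_0(y):=-\Imag\int_0^\infty q_0\,\widehat v_0(k)\,\ee^{iky}\dif k$. Then $T_+<\infty$ if $\inf S_0<0$, and $T_-<\infty$ if $\sup S_0>0$. Both are finite if $v_0$ is the derivative of a nonzero front perturbation in $H^3(\R)$.
\end{theorem}

\begin{proof}
Inequalities \eqref{eq:S}, with $\kappa=1$, and \eqref{eq:interp} still hold. We apply \eqref{eq:weight} to $a=f/k$, with $\sfb=k\ell$ and $m=k^2/\max(k,\lambda)$. For $\ell\leq k$, the factor $m(k)+m(\ell)-m(k+\ell)$ vanishes if $\ell\geq\lambda$, and is $O(k\ell/\max(k,\lambda))$ otherwise. Hence
$$|\dot\cM_\lambda|\lesssim\cM_\lambda\int_0^\lambda\ell\,|f|\,\dif\ell\lesssim\lambda^2\cM_\lambda^{3/2}\,.$$
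Let $A:=\|f(0)\|_{L^2}$, so that $\cM_\lambda(0)\leq A^2/\lambda$. Then $\cM_\lambda\leq4A^2/\lambda$ for $0\leq t\leq c\lambda^{-3/2}/A$, with $c$ an absolute constant.

Suppose that $S(0)<0$, and take $R=|S|\sqrt\lambda/(4A)$ in \eqref{eq:interp}. This is allowed for small $\lambda$, since $|S|\geq|S(0)|$. On the above time interval we get $\dot S\leq-\sqrt\lambda\,|S|^3/(16A)$, which cannot hold beyond the time $8A\lambda^{-1/2}/S(0)^2$. For small $\lambda$ that time lies inside the interval, so $T_+<\infty$. The other claims follow as in Theorem \ref{thm:all}.
\end{proof}

\section*{Appendix}

\setcounter{proposition}{0}
\renewcommand{\theproposition}{A.\arabic{proposition}}

\begin{proposition}\label{prop:profile}
Let $L:\C\to\C$ be $\R$-linear, with $\Real L(Z)=c\Imag Z$ and $c>0$. There is a function $U\in{\mathcal C}^1([0,\infty);\C)$, smooth on $(0,\infty)$, such that
$$\zeta U''=-L(U)\,U'\,,\qquad U(0)=0\,,\qquad0<|U'(\zeta)|\leq C(1+\zeta)^{-2}\,.$$
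Moreover $U(\infty)\neq0$.
\end{proposition}

\begin{proof}
The last claim follows from the others, because $\zeta(\log|U'|)'=-\Real L(U)$ forces $\Real L(U(\infty))\geq2$.

If $L(Z_*)=2$ for some $Z_*$, then $U=Z_*\zeta/(1+\zeta)$ is a solution. Otherwise $L$ has rank one, and $L=(1+i\varkappa)\Real L$ for some real $\varkappa\neq0$. Let $\psi$ be the regular solution of
$$(\zeta\psi')'=\ee^{-\psi}\sin(|\varkappa|\psi)\,,\qquad\psi(0)=\psi_0>0\,,$$
and define $U$ by $U(0)=0$ and $U'=-c^{-1}\sgn(\varkappa)\,\ee^{-(1+i\varkappa)\psi}$. Then $\Real L(U)=\zeta\psi'=:\upsilon$, and $U$ solves the equation. It suffices to show that, for small $\psi_0$, the function $\psi$ is global and $\upsilon\geq2$ for large $\zeta$.

In the variable $s=2\sqrt\zeta$ the equation reads
$$\psi_{ss}+\frac{\psi_s}s=I'(\psi)\,,\qquad I(\psi):=\int_0^\psi\ee^{-x}\sin(|\varkappa|x)\,\dif x\,.$$
The function $I$ is positive on $(0,\infty)$ and has a positive limit. As long as $\psi<\pi/|\varkappa|$, the product $s\psi_s$ increases, so $\psi$ increases and reaches $\psi_1:=\pi/(2|\varkappa|)$ at some time $s_1$. Up to that time we have $0\leq\psi_s\leq\min(s/2,\sqrt2)$. The energy $\frac12\psi_s^2-I(\psi)$ at time $s_1$ equals
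$$-I(\psi_0)-\int_{\psi_0}^{\psi_1}\frac{\psi_s}s\,\dif\psi\,.$$
As $\psi_0\to0$, the time needed to reach any fixed positive level tends to infinity, since $\psi=0$ is an equilibrium. By dominated convergence the above energy tends to $0$. Hence $\psi(s_1+\cdot)$ converges locally in ${\mathcal C}^1$ to a solution of $\psi_s=\sqrt{2I(\psi)}$, and that solution tends to $+\infty$. For small $\psi_0$ there is therefore a time at which $\psi_s^2\geq8\ee^{-\psi}$ and $s\psi_s\geq8$.

With $\rho:=\zeta\ee^{-\psi}$, this means that the values of $\upsilon$ and $\rho$ at that time satisfy $\upsilon_*\geq4$ and $\rho_*\leq\upsilon_*^2/8$. Now
$$|\zeta\upsilon'|\leq\rho\,,\qquad\zeta\rho'=(1-\upsilon)\rho\,.$$
As long as $\upsilon\geq\upsilon_*/2$ we have $\zeta\rho'\leq-\upsilon_*\rho/4$, and so $|\upsilon-\upsilon_*|<4\rho_*/\upsilon_*\leq\upsilon_*/2$. It follows that $\upsilon$ remains bounded and at least $2$ at all later times.
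\end{proof}

\begin{thebibliography}{99}

\bibitem{AliHunter} G.~Al\`{\i} and J.~K. Hunter. Nonlinear surface waves on a tangential discontinuity in magnetohydrodynamics. \emph{Quart. Appl. Math.}, 61:451--474, 2003.

\bibitem{AustriaHunter} L.~Austria and J.~K. Hunter. Nonlinear variational surface waves. \emph{Commun. Inf. Syst.}, 13:3--43, 2013.

\bibitem{Benzoni09} S.~Benzoni-Gavage. Local well-posedness of nonlocal Burgers equations. \emph{Differential Integral Equations}, 22:303--320, 2009.

\bibitem{BC} S.~Benzoni-Gavage and J.-F. Coulombel. Amplitude equations for weakly nonlinear surface waves in variational problems. In \emph{Shocks, Singularities and Oscillations in Nonlinear Optics and Fluid Mechanics}, pages 1--32. Springer, 2017. Theorem numbers refer to arXiv:1510.01119.

\bibitem{BR} S.~Benzoni-Gavage and M.~D. Rosini. Weakly nonlinear surface waves and subsonic phase boundaries. \emph{Comput. Math. Appl.}, 57:1463--1484, 2009.

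\bibitem{CCG} A.~Castro, D.~C\'ordoba, and F.~Gancedo. Singularity formation in a surface wave model. \emph{Nonlinearity}, 23:2835--2847, 2010.

\bibitem{CV} P.~Constantin and V.~Vicol. Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.}, 22:1289--1321, 2012.

\bibitem{CCF} A.~C\'ordoba, D.~C\'ordoba, and M.~A. Fontelos. Formation of singularities for a transport equation with nonlocal velocity. \emph{Ann. of Math.}, 162:1377--1389, 2005.

\bibitem{CW} J.-F. Coulombel and M.~Williams. Geometric optics for surface waves in nonlinear elasticity. \emph{Mem. Amer. Math. Soc.}, 263, 2020. arXiv:1604.04546.

\bibitem{Elgindi} T.~M. Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Ann. of Math.}, 194:647--727, 2021.

\bibitem{EJ} T.~M. Elgindi and I.-J. Jeong. On the effects of advection and vortex stretching. \emph{Arch. Ration. Mech. Anal.}, 235:1763--1817, 2020.

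\bibitem{HIZ} M.~F. Hamilton, Yu.~A. Il'insky, and E.~A. Zabolotskaya. Evolution equations for nonlinear Rayleigh waves. \emph{J. Acoust. Soc. Amer.}, 97:891--897, 1995.

\bibitem{Hunter89} J.~K. Hunter. Nonlinear surface waves. \emph{Contemp. Math.}, 100:185--202, 1989.

\bibitem{Hunter06} J.~K. Hunter. Short-time existence for scale-invariant Hamiltonian waves. \emph{J. Hyperbolic Differ. Equ.}, 3:247--267, 2006.

\bibitem{Lardner} R.~W. Lardner. Nonlinear surface waves on an elastic solid. \emph{Internat. J. Engrg. Sci.}, 21:1331--1342, 1983.

\bibitem{Merle} F.~Merle. Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity. \emph{Comm. Math. Phys.}, 129:223--240, 1990.

\bibitem{Panayotaros} P.~Panayotaros. Amplitude equations for non-linear Rayleigh waves. \emph{Phys. Lett. A}, 289:111--120, 2001.

\bibitem{ParkerTalbot} D.~F. Parker and F.~M. Talbot. Analysis and computation for nonlinear elastic surface waves of permanent form. \emph{J. Elasticity}, 15:389--426, 1985.

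\bibitem{Secchi} P.~Secchi. Data dependence for the amplitude equation of surface waves. \emph{Z. Angew. Math. Phys.}, 67, 2016.

\bibitem{SV} L.~Silvestre and V.~Vicol. On a transport equation with nonlocal drift. \emph{Trans. Amer. Math. Soc.}, 368:6159--6188, 2016.

\bibitem{WW} A.~Wheeler and M.~Williams. Geometric optics for Rayleigh wavetrains in $d$-dimensional nonlinear elasticity. arXiv:1801.00323, 2018.

\end{thebibliography}

\end{document}
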